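\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\fd}{\mathfrak d}
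\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf Stochastic Volterra Control Systems with Random Coefficients\\
--- Riccati Equation and Optimal Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For linear-quadratic control of stochastic Volterra integral equations, Riccati equations and optimal feedbacks are available when the coefficients are deterministic. This paper solves the problem for random coefficients, which is the Volterra version of Bismut's problem. The control may enter the diffusion, the kernels may be singular, the weights may be indefinite, and no continuity is assumed. By freezing the outer time variables, the Riccati equation is written as two families of backward stochastic differential equations coupled through their diagonal values. This system has a unique admissible solution if and only if the cost is uniformly convex. The solution represents the value, the optimal control, and the adapted M-solution of the optimality system. An example shows that the optimal gain need not be a bounded functional on the lifted state space.
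\end{abstract}

\section{Introduction.}

Throughout, $W$ is a $d$-dimensional Brownian motion on a complete probability space $(\Omega,\cF,\mathbb P)$, $\F=\{\cF_s\}$ is its augmented filtration, $\E_s=\E[\,\cdot\,|\cF_s]$, and $T>0$. The state of our control system solves a {\it stochastic Volterra integral equation} (SVIE, for short) in $\R^n$:
\begin{equation}\label{state}
X(t)=x(t)+\int_\tau^t\big[A(t,s)X(s)+B(t,s)u(s)\big]ds
+\int_\tau^t\big[C(t,s)X(s)+D(t,s)u(s)\big]dW(s),
\end{equation}
for a.e.\ $t\in[\tau,T]$. The {\it initial pair} consists of $\tau\in[0,T)$ and $x\in L^2_{\cF_\tau}(\Omega;L^2(\tau,T;\R^n))$. The control $u$ belongs to $\cU[\tau,T]=L^2_\F(\tau,T;\R^m)$. The {\it linear-quadratic} (LQ, for short) problem is to minimize
\begin{equation}\label{cost}
J(\tau,x;u)=\E_\tau\int_\tau^T\big[\la QX,X\ra+2\la SX,u\ra+\la Ru,u\ra\big]ds .
\end{equation}
All of $A,B,C,D,Q,S,R$ are random. Integrands of $dW$ are $d$-tuples, and a product containing two such tuples is summed over their common index.

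If the kernels and $x$ do not depend on $t$, then \eqref{state} is an It\^o equation. The optimal feedback is then given by the {\it backward stochastic Riccati equation}
\begin{equation}\label{BSRE}
\begin{aligned}
dP&=-\big[PA+A^\top P+C^\top PC+\Lambda C+C^\top\Lambda+Q-H^\top(R+D^\top PD)^{-1}H\big]ds+\Lambda\,dW,\\
H&=B^\top P+D^\top\Lambda+D^\top PC+S .
\end{aligned}
\end{equation}
When $D\ne0$ and the coefficients are random, this is a matrix-valued backward stochastic differential equation (BSDE, for short) which is quadratic in $\Lambda$. The question of its solvability goes back to Bismut \cite{Bismut} and is on Peng's list of open problems \cite{Peng}. It was answered by Tang \cite{Tang}. Sun, Xiong and Yong \cite{SXY} extended the answer to indefinite weights under uniform convexity of the cost, a condition whose role was identified in \cite{SLY}.

For SVIEs, Chen and Yong \cite{CY} and T.~Wang \cite{Wang} characterized open-loop optimal controls. The adjoint equation is a backward stochastic Volterra integral equation (BSVIE, for short) of Type-II, solved in the sense of Yong's adapted M-solutions \cite{Yong08}. Riccati theories came later. Abi Jaber, Miller and Pham \cite{AMP} treated convolution kernels that are Laplace transforms of measures. H.~Wang, Yong and Zhou \cite{WYZ} introduced a path-dependent Riccati equation for regular kernels. Hamaguchi and T.~Wang \cite{HW1,HW2} allowed singular kernels, and proved that uniform convexity is equivalent to the solvability of a Riccati--Volterra equation. Theirs is the closest earlier result. For recent related work on Hilbert space lifts and on mean field games, see \cite{BdF,FMP}.

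The Riccati theories in \cite{AMP,WYZ,HW1,HW2} require deterministic kernels and weights, so that no term like $\Lambda$ occurs. To our knowledge, Bismut's question has remained open for SVIEs, even for bounded kernels: is there a uniquely solvable Riccati equation which gives the optimal feedback when the coefficients are random?

Two obstacles appear. First, the proofs in \cite{Tang,SXY} invert the stochastic flow of the optimal state. Here the initial datum is a function, and it enters through terms such as $\int C(t,s)x(s)dW(s)$, which are not pathwise bounded in $x\in L^2$. Second, a Hilbert space lift leads to an operator-valued version of \eqref{BSRE}. That equation is solved in \cite{GT} when the diffusion is not controlled, while \cite{LZ} relates its solvability to the existence of a bounded optimal feedback operator. In our problem the optimal gain can be unbounded on $L^2$ (Example \ref{ex}).

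We use instead an idea of T.~Wang and Yong \cite{WY}. To represent the solution of a BSVIE, they freeze the outer time as a parameter, solve an ordinary backward equation in the inner time, and couple the resulting family through its values on the diagonal. For Type-II equations, they add a second family, without generator and issued from the diagonal, which supplies the martingale integrand of the solution. We build the Riccati equation from two such families. This lets us take maximal functions and martingale integrands before integrating over the frozen times.

Let us make this precise. A {\it kernel} is a matrix-valued function of $(t,s,\omega)\in[0,T]^2\times\Omega$ which vanishes for $s\ge t$ and is measurable for the product of the Borel $\sigma$-field in $t$ and the progressive $\sigma$-field in $(s,\omega)$. Put
\[
v=\begin{pmatrix}X\\u\end{pmatrix},\qquad \bA=(A,B),\qquad \bC=(C,D),\qquad
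\bQ=\begin{pmatrix}Q&S^\top\\S&R\end{pmatrix}.
\]

\noindent{\bf(H1)} $\bA$ and $\bC$ are kernels, $\bQ$ is symmetric and progressively measurable, and for some $k>0$ and $\alpha\in(0,\frac12]$,
\[
|\bA(t,s)|\le k(t-s)^{\alpha-1},\qquad|\bC(t,s)|\le k(t-s)^{\alpha-\frac12},\qquad|\bQ(s)|\le k .
\]

\noindent{\bf(H2)} There is $\delta>0$ such that $J(0,0;u)\ge\delta\,\E\int_0^T|u|^2ds$ for all $u\in\cU[0,T]$.

\medskip

Thus (H1) allows every integrable power singularity in the drift and every square integrable one in the diffusion. Freezing $t$ in \eqref{state} gives the {\it lifted state}, which is also used in \cite{VZ,WYZ,HW1}:
\begin{equation}\label{lift}
\cX(t,s)=x(t)+\int_\tau^s\bA(t,r)v(r)dr+\int_\tau^s\bC(t,r)v(r)dW(r),\qquad X(t)=\cX(t,t).
\end{equation}
The unknowns of our Riccati equation are a symmetric $(n+m)\times(n+m)$ process $M=(M_{ij})_{i,j=1,2}$ and an $n\times(n+m)$ kernel $L=(L_1,L_2)$, written in blocks of sizes $n$ and $m$. Set
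\begin{equation}\label{GN}
\Gamma=\begin{pmatrix}I_n\\-M_{22}^{-1}M_{21}\end{pmatrix},\qquad
N=\begin{pmatrix}0&0\\0&M_{22}^{-1}\end{pmatrix},\qquad p=\Gamma^\top M\Gamma .
\end{equation}
The two families of BSDEs, parameterized by $t$ and by $(t,t')$, are
\begin{equation}\label{R1}
\left\{\begin{aligned}
P(t,s)&=p(t)-\int_s^t\Lambda(t,r)dW(r),\qquad s\le t,\\
\Pi(t,t',s)&=L(t,t')\Gamma(t')+\Gamma(t)^\top L(t',t)^\top-\int_s^{t\wedge t'}L(t,r)N(r)L(t',r)^\top dr\\
&\qquad-\int_s^{t\wedge t'}\Xi(t,t',r)dW(r),\qquad s\le t\wedge t'.
\end{aligned}\right.
\end{equation}
They are closed by the relations
\begin{equation}\label{R2}
\left\{\begin{aligned}
M(s)&=\bQ(s)+\int_s^T\bC(t,s)^\top P(t,s)\bC(t,s)dt+\int_s^T\!\!\int_s^T\bC(t,s)^\top\Pi(t,t',s)\bC(t',s)dt'dt,\\
L(t,s)&=P(t,s)\bA(t,s)+\Lambda(t,s)\bC(t,s)\\
&\qquad+\int_s^T\big[\Pi(t,t',s)\bA(t',s)+\Xi(t,t',s)\bC(t',s)\big]dt',\qquad s<t.
\end{aligned}\right.
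\end{equation}
We call \eqref{GN}--\eqref{R2} the {\it Riccati system}. A solution defines an operator $\bP(s)$ on $L^2(s,T;\R^n)$ and a feedback $\Theta$:
\begin{align}
(\bP(s)x)(t)&=P(t,s)x(t)+\int_s^T\Pi(t,t',s)x(t')dt',\label{bP}\\
\Theta[\cX](s)&=-M_{22}(s)^{-1}\Big(M_{21}(s)X(s)+\int_s^TL_2(t,s)^\top\cX(t,s)dt\Big).\label{Theta}
\end{align}
The form of \eqref{bP} and \eqref{Theta} is the one found for deterministic coefficients in \cite{HW1,HW2}. A solution is {\it admissible} if its closed-loop system is well posed in $L^2$; see Definition \ref{def}. Our main result reads as follows.

\begin{theorem}\label{main}
Let {\rm(H1)} hold.

{\rm(i)} The Riccati system has an admissible solution if and only if {\rm(H2)} holds. This solution is unique, and $M_{22}\ge\delta I_m$.

{\rm(ii)} In that case, for every initial pair $(\tau,x)$, the closed-loop equation $u=\Theta[\cX]$ has a unique solution $\bar u\in\cU[\tau,T]$. It is the unique optimal control, and $J(\tau,x;\bar u)=\la\bP(\tau)x,x\ra$.

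{\rm(iii)} Suppose the standard condition $\bQ\ge\operatorname{diag}(0,\delta I_m)$ holds. Then the Riccati system has exactly one solution with $\bP(s)\ge0$ a.s.\ for every $s$, namely the admissible one.
\end{theorem}

Existence is proved by continuation in the weight $\bQ$, in the spirit of \cite{HP,Yong97}. The control problem only bounds the operator norm of $\bP$. The main step turns this into an estimate for the linearized system whose constant grows at most linearly with the solution. For this, we split $L$ into a small singular part and a Hilbert--Schmidt part. Splitting off a small operator is a familiar device in the factorization theory of integral operators \cite{GK}.

Section 2 contains the estimates for equations with frozen times. Section 3 represents the optimal control, and Section 4 represents the solution of the optimality system. Section 5 proves that the Riccati system is well posed. Section 6 contains an example and some remarks.

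\section{Equations with Frozen Time Variables}

From now on (H1) is in force. Unless stated otherwise, $K$ is a constant depending only on $n,m,d,T,k,\alpha$, and on $\delta$ when (H2) is assumed. Subscripts indicate further dependence. The norm of $L^2(\Omega\times[0,T])$ is $\|\cdot\|$, and controls on $[\tau,T]$ are extended by zero. We always take jointly measurable versions of stochastic integrals and martingale representations that depend on parameters.

\subsection{The lifted state}

Formula \eqref{lift} defines $\cX$ and $X$ for every $v\in L^2_\F(\tau,T;\R^{n+m})$. The state equation says that $X$ equals the first block of $v$. Young's convolution inequality and Doob's inequality give
\begin{equation}\label{liftest}
\E\int_\tau^T\sup_s|\cX(t,s)|^2dt\le K\big(\|x\|^2+\|v\|^2\big).
\end{equation}
Write $X=x+\cV v$. By the same inequalities, $\cV$ has norm at most $K\beta^{-\alpha}$ for the weighted norm $\|e^{-\beta\,\cdot}v\|$. Taking $\beta$ large, we see that \eqref{state} has a unique solution in $L^2_\F$, given by Picard iteration, and $\|v\|\le K(\|x\|+\|u\|)$.

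\subsection{A space of kernels}

For $\e>0$, let $\sA_\e$ be the space of kernels $L$ which vanish for $t-s>\e$ and satisfy
\[
\|L\|_\e^2:=\sup_{I,r}\Big\|\E_r\int_I\int_r^T|L(t,s)|^2dsdt\Big\|_{L^\infty(\Omega)}<\infty .
\]
Here $r\in[0,T]$, and $I$ runs over the subintervals of $[0,T]$ of length at most $\e$. By Fatou's lemma, $\sA_\e$ is a Banach space. Put $\sB=\sA_T$, and note that $\sA_\e=\sB$ for $\e\ge T$. For $\e\le T$, covering $[0,T]$ by at most $2T/\e$ intervals gives
\begin{equation}\label{embed}
\|L\|_\sB\le(2T/\e)^{1/2}\|L\|_\e,\qquad\iint\|L(t,s)\|_{L^2(\Omega)}dsdt\le2T\|L\|_\e .
\end{equation}
Let $\sA$ consist of all sums $L=\sum_iL^i$ with $L^i\in\sA_{\e_i}$ and $\sum_i\|L^i\|_{\e_i}<\infty$. Let $\|L\|_\sA$ be the infimum of the last sum over all such decompositions. By \eqref{embed}, the series converge in $L^1([0,T]^2;L^2(\Omega))$, and $\sA$ is a Banach space. It contains $\sB$ as a dense subspace, and $\|L\|_\sA\le\|L\|_\sB$. Multiplication by a bounded progressive process of the variable $s$ is bounded on $\sA$ and on $\sB$. We write
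\[
(L^*\cX)(s)=\int_s^TL(t,s)^\top\cX(t,s)dt .
\]
The next lemma applies the basic inequality for BMO martingales (see \cite{Kaz}) on each block of frozen times.

\begin{lemma}\label{carleson}
Let $L\in\sA$ and $g\in L^2_\F$. Let $\xi(t,s)$ be jointly measurable, and adapted and continuous in $s$. Then
\begin{align}
\E\int_0^T\Big(\int_0^T|L(t,s)||\xi(t,s)|dt\Big)^2ds&\le2\|L\|_\sA^2\,\E\int_0^T\sup_s|\xi(t,s)|^2dt,\label{C1}\\
\E\int_0^T\Big(\int_0^T|L(t,s)||g(s)|ds\Big)^2dt&\le8\|L\|_\sA^2\,\E\int_0^T|g(s)|^2ds.\label{C2}
\end{align}
Both remain true with $[0,T]$ replaced by $[r,T]$ and $\E$ by $\E_r$.
\end{lemma}

\begin{proof}
For \eqref{C1} we may assume that the right side is finite and, by Minkowski's inequality, that $L\in\sA_\e$, with $\|L\|_\e$ in place of $\|L\|_\sA$. Let $I_i=[i\e,(i+1)\e)\cap[0,T]$, and put
\[
b_i(s)=\int_{I_i}|L(t,s)|^2dt,\qquad Y_i(s)=\int_{I_i}\sup_{s'\le s}|\xi(t,s')|^2dt .
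\]
The process $Y_i$ is adapted, continuous and increasing. For a partition $0=s_0<s_1<\cdots$ of $[0,T]$, summation by parts gives, with $Y_i(s_{-1})=0$,
\[
\E\sum_jY_i(s_j)\int_{s_j}^{s_{j+1}}b_i\,ds
=\E\sum_j\big(Y_i(s_j)-Y_i(s_{j-1})\big)\E_{s_j}\int_{s_j}^Tb_i\,ds\le\|L\|_\e^2\,\E Y_i(T).
\]
By Fatou's lemma, $\E\int_0^Tb_iY_i\,ds\le\|L\|_\e^2\E Y_i(T)$. For each $s$, at most two of the $I_i$ meet $(s,s+\e]$. Hence the left side of \eqref{C1} is at most $2\sum_i\E\int b_iY_i\,ds$, and \eqref{C1} follows.

Next, let $0\le\phi\in L^2(\Omega\times[0,T])$. By \eqref{C1} and Doob's inequality,
\[
\E\iint\phi(t)|L(t,s)||g(s)|dsdt=\E\int|g(s)|\int|L(t,s)|\,\E_s\phi(t)\,dtds\le\sqrt8\,\|L\|_\sA\|g\|\|\phi\| .
\]
This proves \eqref{C2}. For the last assertion, repeat the proof on $[r,T]$ under $\mathbb P(\,\cdot\,|\Omega_0)$ with $\Omega_0\in\cF_r$.
\end{proof}

In particular, \eqref{liftest} and \eqref{C1} give
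\begin{equation}\label{LX}
\|L^*\cX\|\le K\|L\|_\sA\big(\|x\|+\|v\|\big).
\end{equation}

\subsection{The frozen backward equations}

Write $(U\otimes V)(t,t',s)=U(t,s)V(t',s)^\top$. A {\it datum} is a triple $\fd=(p,U,G)$ of $n\times n$ matrix functions, where $p$ is a bounded progressive process, $U\in\sA$, and $G=\sum_jU_j\otimes V_j$ is a finite sum with $U_j,V_j\in\sA$. For a given such expression of $G$, put
\[
|\fd|=\|p\|_\infty+\|U\|_\sA+\sum_j\|U_j\|_\sA\|V_j\|_\sA .
\]
We call $\fd$ {\it symmetric} if $p^\top=p$ and $G(t,t',s)^\top=G(t',t,s)$. We call it {\it regular} if $p=0$, $U\in\sB$, and one factor of each product lies in $\sB$. In that case, $|\fd|_\sB$ is defined like $|\fd|$, with $U$ and these factors measured in $\sB$.

Given a datum, let $F(t,t')=U(t,t')+U(t',t)^\top$, and consider
\begin{equation}\label{frozen}
\begin{aligned}
P(t,s)&=p(t)-\int_s^t\Lambda(t,r)dW(r),\\
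\Pi(t,t',s)&=F(t,t')-\int_s^{t\wedge t'}G(t,t',r)dr-\int_s^{t\wedge t'}\Xi(t,t',r)dW(r).
\end{aligned}
\end{equation}
For $s>t\wedge t'$ we set $\Pi=F$ and $\Xi=0$. Define $\bP_\fd$ by \eqref{bP}, and let $\|\bP_\fd\|_\op$ be the supremum over $s$ of the essential supremum of its operator norm. Denote the right sides of \eqref{R2}, computed from \eqref{frozen}, by $\bQ+\cC\fd$ and $\cD\fd$. These objects $\bP_\fd$, $\cC\fd$, $\cD\fd$ are linear in $\fd$. If $\fd$ is symmetric, then $\Pi(t,t',s)^\top=\Pi(t',t,s)$ and $\bP_\fd(s)$ is self-adjoint.

For $h\in\{2^{-i}T:i\ge0\}$, write $\cD=\cD^\flat+\cD^\sharp$, where $\cD^\flat$ is obtained by replacing $\bA(t,s)$ and $\bC(t,s)$ with their products by $\one_{\{t-s\le h\}}$. Finally, for $r\le t\wedge t'$ put
\[
\zeta_r(t,t')=|F(t,t')|+\int_r^T|G(t,t',s)|ds,\qquad
e_r(t,t')=\sup_{s\ge r}|\Pi(t,t',s)|^2+\int_r^T|\Xi(t,t',s)|^2ds,
\]
and let both be zero for $r>t\wedge t'$.

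\begin{proposition}\label{bounds}
For every datum, \eqref{frozen} has a unique square integrable adapted solution for a.e.\ $t$ and a.e.\ $(t,t')$. The integrals defining $\bP_\fd$, $\cC\fd$ and $\cD\fd$ converge absolutely almost everywhere, and
\begin{gather}
\iint\big(\E[\zeta_0^2+e_0]\big)^{1/2}dt'dt+\|\bP_\fd\|_\op+\|\cD\fd\|_\sA\le K|\fd|,\qquad\|\cC\fd\|_\infty\le K\|\bP_\fd\|_\op,\label{B1}\\
\|\cD^\flat\fd\|_\sA\le Kh^\alpha|\fd|,\qquad\|\cD^\sharp\fd\|_\sB\le K_h|\fd| .\label{B2}
\end{gather}
If $\fd$ is regular, then
\begin{equation}\label{B3}
\E\iint(\zeta_0^2+e_0)\,dt'dt+\|\cD\fd\|_\sB^2\le K|\fd|_\sB^2 .
\end{equation}
\end{proposition}

\begin{proof}
The bound on $\cC\fd$ holds because $\int_s^T|\bC(t,s)|^2dt\le K$. For $\eta=2^{-i}T$, let $\cD_\eta$ be defined with the kernels restricted to $\eta/2<t-s\le\eta$. On this set, $|\bA|\le K\eta^{\alpha-1}$ and $|\bC|\le K\eta^{\alpha-1/2}$.

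{\it Step 1. The datum $(p,0,0)$.} We have $|P|\le\|p\|_\infty$ and $\E_r\int_r^t|\Lambda(t,s)|^2ds\le\|p\|_\infty^2$. Hence $\|\bP_\fd\|_\op\le\|p\|_\infty$, and
\begin{equation}\label{shell0}
\|\cD_\eta\fd\|_\eta^2\le K\eta\big(\eta\cdot\eta^{2\alpha-2}+\eta^{2\alpha-1}\big)\|p\|_\infty^2\le K\eta^{2\alpha}\|p\|_\infty^2 .
\end{equation}

{\it Step 2. Elementary data.} Let $\fd=(0,U,0)$ with $U\in\sA_\e$, and put $c=\|U\|_\e$. Alternatively, let $\fd=(0,0,U\otimes V)$ with $U\in\sA_{\e_1}$ and $V\in\sA_{\e_2}$, and put $\e=\e_1\vee\e_2$ and $c=\|U\|_{\e_1}\|V\|_{\e_2}$. We may assume $\e\le T$. In both cases $\zeta_r$ vanishes for $|t-t'|>\e$. We claim that
\begin{equation}\label{block}
\E_r\int_I\int_0^T(\zeta_r^2+e_r)\,dt'dt\le Kc^2\qquad\text{whenever }|I|\le\e .
\end{equation}
The roles of $t$ and $t'$ can be exchanged here, because $t'$ stays in an interval of length $3\e$. In the first case, the bound for $\zeta_r$ is therefore the definition of $\|U\|_\e$. In the second case, we may assume $\e=\e_1$. For fixed $t$, apply \eqref{C2} to the kernel $V$ and $g=U(t,\cdot)$, and then integrate over $t\in I$. This again bounds $\zeta_r$. Martingale representation now solves \eqref{frozen}, and Doob's inequality and the It\^o isometry give $\E_re_r\le K\E_r\zeta_r^2$. This proves \eqref{block}.

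As in \eqref{embed}, the first term of \eqref{B1} is at most $Kc$. Also, $\int_I\int_r^T\one_{\{t\ge r\}}|\Pi(t,t',r)|^2dt'dt\le Kc^2$ a.s. By the Cauchy--Schwarz inequality on each block, and since $\Pi$ vanishes for $|t-t'|>\e$, the function $|\Pi(\cdot,\cdot,r)|$ defines an operator on $L^2(r,T)$ of norm at most $Kc$.

Next, for $s<t$ let
\[
w_\eta(t,s)=\int\one_{\{\eta/2<t'-s\le\eta\}}\big(|\Pi(t,t',s)||\bA(t',s)|+|\Xi(t,t',s)||\bC(t',s)|\big)dt' .
\]
This dominates $|\cD_\eta\fd|$ and vanishes for $t-s>\e+\eta$. The variable $t'$ ranges over a set of measure at most $(2\e)\wedge\eta$, so
\[
w_\eta(t,s)^2\le K(\e\wedge\eta)\int\big(\eta^{2\alpha-2}\one_{\{0<t'-s\le\eta\}}|\Pi|^2+\eta^{2\alpha-1}|\Xi|^2\big)dt' .
\]
Thus $\int_r^tw_\eta^2ds\le K(\e\wedge\eta)\eta^{2\alpha-1}\int e_r\,dt'$. An interval of length $\e+\eta$ is covered by at most $2+\eta/\e$ intervals of length $\e$. By \eqref{block},
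\begin{equation}\label{shell}
\|w_\eta\|_{\e+\eta}^2\le K(2+\eta/\e)(\e\wedge\eta)\eta^{2\alpha-1}c^2\le K\eta^{2\alpha}c^2 .
\end{equation}

{\it Step 3. Summation.} Expand the kernels of a general datum as in the definition of $\sA$. By Step 2, the resulting series of terminal values, generators and solutions converge absolutely in their $L^2$ norms for a.e.\ $(t,t')$. The estimates above have absolute values inside the integrals, so they can be summed. Summing \eqref{shell0} and \eqref{shell} over all $\eta$ completes \eqref{B1}. Summing over $\eta\le h$ gives the first part of \eqref{B2}. For $\eta>h$ all the scales exceed $h$, and \eqref{embed} gives the second part. If $\fd$ is regular, we do not expand the factors measured in $\sB$. Every elementary piece then has $\e=T$, and \eqref{block} and \eqref{shell} give \eqref{B3}.
\end{proof}

We now derive the identity that replaces It\^o's formula for $\la\bP\cX,\cX\ra$. Put
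\[
q_\fd[\cX]=\la pX,X\ra+2\la U^*\cX,X\ra-\sum_j\la U_j^*\cX,V_j^*\cX\ra .
\]

\begin{proposition}\label{ito}
Let $\fd$ be symmetric. Let $\cX$ and $X$ be given by \eqref{lift}, with an arbitrary $v\in L^2_\F(\tau,T;\R^{n+m})$. Then, for every $r\in[\tau,T]$,
\begin{equation}\label{Ito}
\la\bP_\fd(r)\cX(\cdot,r),\cX(\cdot,r)\ra
=\E_r\int_r^T\Big[q_\fd[\cX]-2\la(\cD\fd)^*\cX,v\ra-\la(\cC\fd)v,v\ra\Big]ds\quad\text{a.s.}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{liftest}, \eqref{LX} and \eqref{B1}, both sides are continuous functions of $(x,v)$ with values in $L^1(\Omega)$. We may therefore assume that $x$ and $v$ are bounded. Since
\begin{equation}\label{row}
\int_0^t\big(|\bA(t,s)|+|\bC(t,s)|^2\big)ds\le K,
\end{equation}
every moment of $\sup_s|\cX(t,s)|$ is then bounded uniformly in $t$.

For frozen $t,t'>r$, apply It\^o's formula to $\cX(t,s)^\top\Pi(t,t',s)\cX(t',s)$ on $[r,t\wedge t']$. The stochastic integrals are martingales, since $\E e_0<\infty$. Let a prime indicate evaluation at $t'$ in place of $t$. The drift is
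\[
\cX^\top G\cX'+\cX^\top(\Pi\bA'+\Xi\bC')v+v^\top(\bA^\top\Pi+\bC^\top\Xi)\cX'+v^\top\bC^\top\Pi\bC'v .
\]
By \eqref{row} and the Cauchy--Schwarz inequality, each of these terms has $L^1(ds\times d\mathbb P)$ norm at most a constant times $(\E[\zeta_0^2+e_0])^{1/2}$. The same bound holds for the boundary values in $L^1(\Omega)$. By \eqref{B1}, we may take $\E_r$ and integrate over $(t,t')\in[r,T]^2$ using Fubini's theorem. The two middle terms have the same integral by symmetry. The terminal values integrate to $2\int_r^T\la U^*\cX,X\ra ds$.

In the same way, $\cX(t,s)^\top P(t,s)\cX(t,s)$ has drift $2\cX^\top(P\bA+\Lambda\bC)v+v^\top\bC^\top P\bC v$ on $[r,t]$, and terminal value $\la p(t)X(t),X(t)\ra$. Integrating over $t$ and adding the two results gives \eqref{Ito}.
\end{proof}

\section{Representation of Optimal Controls}

Let $\mathscr M$ be the Banach space of bounded, progressive, symmetric $(n+m)\times(n+m)$ processes. Let $\mathscr M_+$ be the open subset on which $M_{22}\ge cI_m$ for some $c>0$. For $(M,L)\in\mathscr M_+\times\sA$, define the symmetric datum
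\[
\fd(M,L)=\big(p,\ L\Gamma,\ LN\otimes L\big),
\]
with $p,\Gamma,N$ as in \eqref{GN}. Define also the operator $\cK$ on $\cU[0,T]$ by $\cK u=\Theta[\cX]$, where $\cX$ is the lifted state for the control $u$ and the initial pair $(0,0)$. By \eqref{LX}, $\cK$ is bounded, and it depends continuously on $(M,L)$ in operator norm.

\begin{definition}\label{def}
A {\it solution} of the Riccati system is a pair $(M,L)\in\mathscr M_+\times\sA$ such that
\[
M=\bQ+\cC\fd(M,L),\qquad L=\cD\fd(M,L).
\]
It is {\it admissible} if $\Id-\cK$ is invertible on $\cU[0,T]$.
\end{definition}

For $X\in\R^n$ and $\ell\in\R^{n+m}$, minimization over the last block $u$ of $v=(X^\top,u^\top)^\top$ gives
\begin{equation}\label{min}
\min_u\big[\la Mv,v\ra+2\la\ell,v\ra\big]=\la pX,X\ra+2\la\ell,\Gamma X\ra-\la N\ell,\ell\ra,
\end{equation}
with minimizer $\bar v=\Gamma X-N\ell$. When $\ell=L^*\cX$, the right side is $q_{\fd(M,L)}[\cX]$, and the last block of $\bar v$ is $\Theta[\cX]$. Hence, for any solution, any initial pair and any control, \eqref{Ito} becomes
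\begin{equation}\label{square}
\la\bP(r)\cX(\cdot,r),\cX(\cdot,r)\ra
=\E_r\int_r^T\Big[\la\bQ v,v\ra-\big|M_{22}^{1/2}(u-\Theta[\cX])\big|^2\Big]ds .
\end{equation}

To use this identity, we need to know that $\cK$ is small on short random intervals. First note that $\cK$ is {\it causal}: if $u$ vanishes before a stopping time $\sigma$, then so does $\cK u$. Indeed, by the local property of stochastic integrals, all the Picard iterates of $X$ vanish before $\sigma$. Hence so do $v$ and $\cX(t,\cdot)$.

\begin{lemma}\label{local}
Let $(M,L)\in\mathscr M_+\times\sA$ and $\kappa\in(0,1)$. There are stopping times $0=\tau_0\le\tau_1\le\cdots$, a.s.\ equal to $T$ from some index on, with the following properties, where $\Delta_i=[\tau_i,\tau_{i+1})$.

{\rm(i)} If $u$ vanishes outside $\Delta_i$, then $\|\one_{\Delta_i}\cK u\|\le\kappa\|u\|$.

{\rm(ii)} If $(\Id-\cK)u$ vanishes before a stopping time $\sigma$, then so does $u$.

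{\rm(iii)} For every $g\in\cU[0,T]$ and every $i$, there is a unique $u^i\in\cU[0,T]$ which vanishes after $\tau_i$ and satisfies $(\Id-\cK)u^i=g$ on $[0,\tau_i)$.
\end{lemma}

\begin{proof}
Let $\theta>0$. Write $L=L'+L''$ with $\|L'\|_\sA\le\theta$ and $L''\in\sB$, and set
\[
\tau_i=T\wedge\inf\Big\{s:\int_0^s\Big(1+\int_0^T|L''(t,r)|^2dt\Big)dr\ge i\theta^2\Big\}.
\]
Let $u$ vanish outside $\Delta_i$. Then $v$ vanishes before $\tau_i$, and $\Delta_i$ has length at most $\theta^2$. So, on $\Delta_i$, the process $X=\cV v$ does not change if the kernels are restricted to $t-s\le\theta^2$. This gives $\|\one_{\Delta_i}X\|\le K\theta^{2\alpha}\|u\|$. By \eqref{LX}, $\|(L')^*\cX\|\le K\theta\|u\|$. By the Cauchy--Schwarz inequality and \eqref{liftest}, $\|\one_{\Delta_i}(L'')^*\cX\|\le K\theta\|u\|$. Thus (i) holds for small $\theta$.

For (ii), suppose that $u$ vanishes before $\sigma\wedge\tau_i$, and put $u'=u\one_{[0,\sigma\wedge\tau_{i+1})}$. By causality, $u'=\cK u'$ on $\Delta_i\cap[0,\sigma)$. Then (i) gives $u'=0$, and (ii) follows by induction. For (iii), solve successively on $\Delta_0,\dots,\Delta_{i-1}$ by Neumann series. Uniqueness follows from (ii).
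\end{proof}

\begin{theorem}\label{verify}
Let $(M,L)$ be an admissible solution. Then {\rm(H2)} holds, the conclusions of Theorem {\rm\ref{main}(ii)} hold, and there is no other admissible solution. Moreover, for any $\delta$ as in {\rm(H2)},
\begin{equation}\label{apriori}
M_{22}\ge\delta I_m,\qquad\|\bP\|_\op+\|M\|_\infty+\|(\Id-\cK)^{-1}\|_{\mathcal L(\cU[0,T])}\le K,\qquad\|\bar u\|\le K\|x\| .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{square} with $r=\tau=0$ and $x=0$,
\begin{equation}\label{factor}
J(0,0;u)=\|M_{22}^{1/2}(\Id-\cK)u\|^2 .
\end{equation}
This implies (H2).

Given $(\tau,x)$, let $\cX^0$ be the lifted state for the zero control, and let $g=\Theta[\cX^0]\in\cU[\tau,T]$. The closed-loop equation reads $(\Id-\cK)u=g$. Its unique solution $\bar u$ vanishes before $\tau$, by Lemma \ref{local}(ii). By \eqref{square} with $r=\tau$, it is the unique optimal control, and its cost is $\la\bP(\tau)x,x\ra$.

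Expanding the inequality $\E J(\tau,x;\bar u)\le\E J(\tau,x;0)$ and using (H2), we get $\delta\|\bar u\|^2\le K\|x\|\|\bar u\|$. Thus $\|\bar u\|\le K\|x\|$, and $|\E\la\bP(\tau)x,x\ra|\le K\|x\|^2$. Take $x=\one_{\Omega_0}x_0$, with $\Omega_0\in\cF_\tau$ and $x_0$ in a countable dense set of deterministic functions. Since $\bP(\tau)$ is self-adjoint, we obtain $\|\bP\|_\op\le K$. Then $\|M\|_\infty\le K$ by \eqref{B1}, and \eqref{factor} bounds $(\Id-\cK)^{-1}$.

To prove $M_{22}\ge\delta I_m$, take the intervals of Lemma \ref{local}. Let $g$ vanish outside $\Delta_i$, and let $u=(\Id-\cK)^{-1}g$. Then $u$ vanishes before $\tau_i$, and causality gives $g=\one_{\Delta_i}(\Id-\cK)(\one_{\Delta_i}u)$. Hence $\|g\|\le(1+\kappa)\|u\|$. By \eqref{factor},
\[
\E\int_0^T\la M_{22}g,g\ra ds\ge\delta(1+\kappa)^{-2}\|g\|^2 .
\]
So $M_{22}\ge\delta(1+\kappa)^{-2}I_m$ on every $\Delta_i$, and we let $\kappa\to0$.

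Finally, the optimal costs determine $\bP(s)$ for every $s$. Hence they determine $M$, and then $p$, $P$ and $\Lambda$. By \eqref{bP} they determine $\Pi(\cdot,\cdot,s)$ for rational $s$. By continuity in $s$, they determine $\Pi(t,t',\cdot)$ for a.e.\ $(t,t')$, and therefore $\Xi$ and $L$. This proves uniqueness.
\end{proof}

\begin{proposition}\label{positive}
Let $\bQ\ge\operatorname{diag}(0,\delta I_m)$. A solution is admissible if and only if $\bP(s)\ge0$ a.s.\ for every $s$.
\end{proposition}

\begin{proof}
An admissible solution has $\bP\ge0$ because the cost is nonnegative. Conversely, let $\bP\ge0$. By Lemma \ref{local}(ii), $\Id-\cK$ is injective. Given $g$, take $u^i$ from Lemma \ref{local}(iii). Let $\phi$ be the integrand in \eqref{square} for the control $u^i$ and the initial pair $(0,0)$. The continuous version of $r\mapsto\E_r\int_r^T\phi\,ds$ is nonnegative and vanishes at $r=0$. Optional stopping gives $\E\int_0^{\tau_i}\phi\,ds\le0$, so
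\[
\delta\|u^i\|^2\le\|M_{22}^{1/2}g\|^2 .
\]
Since $u^{i+1}=u^i$ before $\tau_i$, the $u^i$ converge in $\cU[0,T]$. The limit solves $(\Id-\cK)u=g$.
\end{proof}

\section{Representation of Adapted M-solutions for the Optimality System}

Take $\tau=0$. For $Y\in L^2_\F(0,T;\R^n)$, let $Z(t,s)$, $s<t$, be determined by the M-solution condition of \cite{Yong08}:
\[
Y(t)=\E Y(t)+\int_0^tZ(t,s)dW(s).
\]
By the It\^o isometry, the adjoint of $\cV$ is
\[
(\cV^*Y)(s)=\int_s^T\big[\bA(t,s)^\top\E_sY(t)+\bC(t,s)^\top Z(t,s)\big]dt .
\]
The optimality system of the LQ problem is
\begin{equation}\label{FB}
X=x+\cV v,\qquad\begin{pmatrix}Y\\0\end{pmatrix}=\bQ v+\cV^*Y,\qquad v=\begin{pmatrix}X\\u\end{pmatrix}.
\end{equation}
The first block of the second equation is a Type-II BSVIE, written with conditional expectations. The last block is the stationarity condition, which couples it to the forward equation. The Riccati system decouples \eqref{FB}.

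\begin{theorem}
Let $(M,L)$ be an admissible solution. Then \eqref{FB} has a unique solution $(X,u,Y)$ in $L^2_\F$. It satisfies $u=\Theta[\cX]$ and
\begin{equation}\label{repY}
Y=pX+\Gamma^\top L^*\cX,\qquad\E_rY(t)=\big(\bP(r)\cX(\cdot,r)\big)(t)\quad\text{for every $r$ and a.e.\ }t>r .
\end{equation}
\end{theorem}

\begin{proof}
Let $v$ be the optimal pair, let $\ell=L^*\cX$, and define $Y=pX+\Gamma^\top\ell$. Since $v=\Gamma X-N\ell$, we have $Mv+\ell=\binom Y0$. Let $\cX'$ and $X'$ be given by \eqref{lift} for arbitrary $x'$ and $v'$. Polarize \eqref{Ito}. The terms containing $L^*\cX'$ cancel, and we obtain
\[
\la\bP(r)\cX(\cdot,r),\cX'(\cdot,r)\ra=\E_r\int_r^T\Big[\la Y,X'\ra-\Big\la\binom Y0-\bQ v,v'\Big\ra\Big]ds .
\]
Taking $r=0$ and $x'=0$ gives the second equation of \eqref{FB}. Taking $v'=0$ gives the second formula of \eqref{repY}.

For uniqueness, let $(X,u,Y)$ solve \eqref{FB} with $x=0$. Then $J(0,0;u)=\E\int\la Y,X-\cV v\ra ds=0$, so $v=0$ by (H2). Let $X'$ solve $X'=Y+\cV\binom{X'}0$, which is possible by the contraction argument of Section 2.1. Pairing the second equation of \eqref{FB} with $\binom{X'}0$ gives $\|Y\|^2=0$.
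\end{proof}

\section{Well-posedness of the Riccati System}

In this section we assume (H1) and (H2), and we construct an admissible solution. Put $\bQ_0=\operatorname{diag}(0,\delta I_m)$, and enlarge $k$ so that $|\bQ_0|\le k$.

\subsection{A splitting of the system}

We look for $L$ in the form $L^\flat+L^\sharp$, with $L^\flat$ small in $\sA$ and $L^\sharp\in\sB$. Let $\sZ=\mathscr M\times\sA\times\sB$, with the sum norm. For $z=(M,L^\flat,L^\sharp)\in\sZ$ with $M\in\mathscr M_+$, put $L=L^\flat+L^\sharp$, $\fd=\fd(M,L)$, $\fd^\flat=\fd(M,L^\flat)$, and
\begin{equation}\label{dsharp}
\fd^\sharp=\fd-\fd^\flat=\big(0,\ L^\sharp\Gamma,\ L^\sharp N\otimes L^\sharp+L^\sharp\otimes L^\flat N+L^\flat N\otimes L^\sharp\big).
\end{equation}
This datum is regular and symmetric. For a cutoff $h$ to be chosen, define
\[
\Psi(z)=\big(M-\cC\fd,\ \ L^\flat-\cD^\flat\fd^\flat,\ \ L^\sharp-\cD^\sharp\fd^\flat-\cD\fd^\sharp\big).
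\]
By Proposition \ref{bounds}, $\Psi$ is composed of bounded multilinear maps and the smooth map $M\mapsto M_{22}^{-1}$. So it is smooth, with values in $\sZ$. If
\begin{equation}\label{split}
\Psi(z)=(\bQ,0,0),
\end{equation}
then adding the last two components shows that $(M,L)$ solves the Riccati system.

\subsection{The linearized system}

\begin{proposition}\label{tame}
There are $h$ and $K$, depending only on $n,m,d,T,k,\alpha,\delta$, with the following property. Let $z$ solve \eqref{split}, with $(M,L)$ admissible and $\|L^\flat\|_\sA\le1$. Then $\|L^\flat\|_\sA\le\frac12$, and
\begin{equation}\label{Tame}
\|\dot z\|_\sZ\le K\big(1+\|L^\sharp\|_\sB\big)\|\Psi'(z)\dot z\|_\sZ\qquad\text{for all }\dot z\in\sZ .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{apriori}, the processes $p,\Gamma,N$ and their derivatives with respect to $M$ are bounded by $K$. So $|\fd^\flat|\le K$, and \eqref{B2} gives
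\begin{equation}\label{small}
\|L^\flat\|_\sA\le Kh^\alpha .
\end{equation}
This is at most $\frac12$ for small $h$. Let a dot denote the derivative in the direction $\dot z=(\dot M,\dot L^\flat,\dot L^\sharp)$. Write $\Psi'(z)\dot z=(f_0,f_1,f_2)$, and let $\varphi$ be its norm in $\sZ$. Then
\begin{equation}\label{lin}
\dot M=\cC\dot\fd+f_0,\qquad\dot L^\flat=\cD^\flat\dot\fd^\flat+f_1,\qquad\dot L^\sharp=\cD^\sharp\dot\fd^\flat+\cD\dot\fd^\sharp+f_2 .
\end{equation}
In particular, $\dot L=\cD\dot\fd+f_1+f_2$.

\medskip
{\it Step 1. The operator norm.} Fix an initial pair $(\tau,x)$. Let $v$ be the optimal pair and $\cX$ its lifted state. Then $v$ is the minimizer in \eqref{min} for $\ell=L^*\cX$. Differentiating \eqref{min} with respect to $(M,\ell)$, with $\cX$ held fixed, gives
\[
q_{\dot\fd}[\cX]=\la\dot Mv,v\ra+2\la\dot L^*\cX,v\ra .
\]
By \eqref{Ito} and \eqref{lin},
\[
\la\bP_{\dot\fd}(\tau)x,x\ra=\E_\tau\int_\tau^T\big[\la f_0v,v\ra+2\la(f_1+f_2)^*\cX,v\ra\big]ds .
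\]
By \eqref{LX} and \eqref{apriori}, the expectation of the right side is at most $K\varphi\|x\|^2$ in absolute value. As in the proof of Theorem \ref{verify}, it follows that
\begin{equation}\label{step1}
\|\bP_{\dot\fd}\|_\op+\|\dot M\|_\infty\le K\varphi .
\end{equation}

{\it Step 2. The singular part.} We have $|\dot\fd^\flat|\le K(\|\dot M\|_\infty+\|\dot L^\flat\|_\sA)$. By \eqref{B2}, \eqref{lin} and \eqref{step1}, for small $h$,
\begin{equation}\label{step2}
\|\dot L^\flat\|_\sA+|\dot\fd^\flat|\le K\varphi .
\end{equation}
Since $\dot\fd^\sharp=\dot\fd-\dot\fd^\flat$, Proposition \ref{bounds} now gives
\begin{equation}\label{step2b}
\|\bP_{\dot\fd^\sharp}\|_\op\le K\varphi,\qquad\|\dot L^\sharp-\cD\dot\fd^\sharp\|_\sB\le K_h\varphi .
\end{equation}

{\it Step 3. An energy estimate with one frozen time.} Write $\dot\fd^\sharp=(0,U,G)$, and let $F,\Pi,\Xi$ correspond to this datum in \eqref{frozen}. By \eqref{dsharp}, $U=\dot L^\sharp\Gamma+L^\sharp\dot\Gamma$ and $G=G^1+G^2$, where, with $V=L^\flat N$,
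\[
\begin{aligned}
G^1&=\dot L^\sharp N\otimes L^\sharp+L^\sharp\otimes\dot L^\sharp N+L^\sharp\dot N\otimes L^\sharp,\\
G^2&=\dot L^\sharp\otimes V+V\otimes\dot L^\sharp+L^\sharp\otimes\dot V+\dot V\otimes L^\sharp .
\end{aligned}
\]
By \eqref{small}, \eqref{step1} and \eqref{step2}, $\|V\|_\sA\le Kh^\alpha$ and $\|\dot V\|_\sA+\|\dot N\|_\infty+\|\dot\Gamma\|_\infty\le K\varphi$.

Fix $r\in[0,T)$ and $\Omega_0\in\cF_r$ of positive probability, and write $\widehat\E=\E[\,\cdot\,|\Omega_0]$. For the rest of the proof, all time variables range over $[r,T]$. Let $\rho(t)=e^{2\beta t}$ with $\beta\ge1$. For a kernel $U'$, put
\[
[U']^2=\widehat\E\iint\rho(t)\rho(s)|U'(t,s)|^2dsdt .
\]
Define
\[
y=\sup_{r,\Omega_0}[\dot L^\sharp],\qquad b=\big(1+\|L^\sharp\|_\sB\big)\varphi .
\]
Then $\|\dot L^\sharp\|_\sB\le y<\infty$, and $[U]\le Ky+K_\beta b$. Put
\[
\pi(t,s)^2=\int\rho(t')|\Pi(t,t',s)|^2dt',\qquad
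\chi(t,s)^2=\int\rho(t')|\Xi(t,t',s)|^2dt',
\]
\[
\gamma(t,s)=\int\rho(t')\la\Pi,G\ra(t,t',s)dt',\qquad
\cE=\widehat\E\int\rho(t)\Big(\sup_s\pi(t,s)^2+\int\chi(t,s)^2ds\Big)dt .
\]
By \eqref{B3}, $\cE<\infty$, and $\pi(t,\cdot)$ is continuous for a.e.\ $t$.

Apply It\^o's formula to $|\Pi(t,t',\cdot)|^2$ and integrate against $\rho(t')dt'$. The stochastic Fubini theorem \cite{Veraar} applies when $\int(\int|\la\Pi,\Xi\ra|^2ds)^{1/2}dt'<\infty$ a.s. This holds for a.e.\ $t$, because that integral is at most $\int e_0\,dt'$. We obtain
\[
\pi(t,s)^2+\int_s^T\chi(t,s')^2ds'=\int\rho(t')|F(t,t')|^2dt'-2\int_s^T\gamma(t,s')ds'-2\int_s^T\psi(t,s')dW(s'),
\]
where $|\psi|\le\pi\chi$. Taking expectations bounds the term with $\chi$. The Burkholder--Davis--Gundy and Young inequalities then bound the supremum of $\pi^2$. Integrating against $\rho(t)dt$, we get
\begin{equation}\label{energy}
\cE\le K[U]^2+K_\beta\,\widehat\E\iint|\gamma(t,s)|dsdt .
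\end{equation}

We estimate the contribution of each product in $G$ to the last integral. For a product $U'\otimes V'$ in $G^1$, both factors lie in $\sB$. Since $\Pi(\cdot,\cdot,s)$ is the integral kernel of $\bP_{\dot\fd^\sharp}(s)$, the first bound in \eqref{step2b} gives
\[
\int\Big|\Big\la\int\Pi(t,t',s)\rho(t')V'(t',s)dt',\,U'(t,s)\Big\ra\Big|dt
\le K_\beta\varphi\,\|U'(\cdot,s)\|_{L^2}\|V'(\cdot,s)\|_{L^2}.
\]
This product therefore contributes at most $K_\beta\varphi\|U'\|_\sB\|V'\|_\sB$. In total, $G^1$ contributes at most $K_\beta(by+b^2)$.

Each product in $G^2$ has one factor $U'\in\{\dot L^\sharp,L^\sharp\}$ and one factor $V'\in\{V,\dot V\}$. By the symmetry of $\Pi$, in either order its contribution is at most $K_\beta$ times
\[
\widehat\E\int\|U'(\cdot,s)\|_{L^2}\int|V'(t,s)|\pi(t,s)dt\,ds\le K\|U'\|_\sB\|V'\|_\sA\,\cE^{1/2}.
\]
Here we used \eqref{C1} with $\xi=\pi$. In total, $G^2$ contributes at most $K_\beta(h^\alpha y+b)\cE^{1/2}$. We insert these bounds into \eqref{energy} and absorb $\cE$, which is finite. The result is
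\begin{equation}\label{step3}
\cE\le Ky^2+K_\beta\big(h^{2\alpha}y^2+by+b^2\big),
\end{equation}
where $K$ depends on neither $\beta$ nor $h$, and $K_\beta$ does not depend on $h$.

\medskip
{\it Step 4. Conclusion.} For $t>0$, let $a(t)=ke^{-\beta t}t^{\alpha-1}$ and $c(t)=ke^{-\beta t}t^{\alpha-1/2}$. Then $\|a\|_{L^1}+\|c\|_{L^2}\le K\beta^{-\alpha}$. By (H1) and the Cauchy--Schwarz inequality,
\[
\rho(s)|\cD\dot\fd^\sharp(t,s)|^2\le2\|a\|_{L^1}\int_s^Ta(t'-s)\rho(t')|\Pi(t,t',s)|^2dt'+2\|c\|_{L^2}^2\,\chi(t,s)^2 .
\]
Integrate against $\rho(t)dtds$. By symmetry, $\int\rho(t)|\Pi(t,t',s)|^2dt=\pi(t',s)^2$. Hence $[\cD\dot\fd^\sharp]^2\le K\beta^{-2\alpha}\cE$. Combine this with \eqref{step2b} and \eqref{step3}, and take the supremum over $r$ and $\Omega_0$:
\[
y^2\le\big(K\beta^{-2\alpha}+K_\beta h^{2\alpha}\big)y^2+K_{\beta,h}\big(by+b^2\big).
\]
Choose first $\beta$ and then $h$ so that the coefficient of $y^2$ on the right is at most $\frac12$. Then $\|\dot L^\sharp\|_\sB\le y\le Kb$. Together with \eqref{step1} and \eqref{step2}, this proves \eqref{Tame}.
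\end{proof}

\subsection{Continuation}

\begin{theorem}\label{exist}
Under {\rm(H1)} and {\rm(H2)}, the Riccati system has an admissible solution.
\end{theorem}

\begin{proof}
Fix $h$ as in Proposition \ref{tame}. For $\lambda\in[0,1]$, the weight $\bQ_\lambda=(1-\lambda)\bQ_0+\lambda\bQ$ satisfies (H1) and (H2) with the same constants. We will use the fact that a norm limit of invertible operators with uniformly bounded inverses is invertible.

{\it Step 1. The starting point.} Let $z_0=(\bQ_0,0,0)$. Its datum is zero and its operator $\cK$ is zero. Thus $\Psi(z_0)=(\bQ_0,0,0)$, and this solution is admissible.

We show that $\Psi'(z_0)$ is invertible. For $\mu\in[0,1]$, let $\Psi_\mu$ be the map associated with the kernels $\mu\bA$ and $\mu\bC$. With the weight $\bQ_0$, these kernels satisfy (H1) and (H2) with the same constants, and $z_0$ is still an admissible solution. By Proposition \ref{tame}, the operators $\Psi_\mu'(z_0)$ are bounded below uniformly in $\mu$. They depend polynomially on $\mu$, and $\Psi_0'(z_0)=\Id$. The set of $\mu$ for which they are invertible is therefore nonempty, open and closed. Hence it contains $\mu=1$.

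{\it Step 2. The curve of solutions.} Consider $C^1$ curves $z(\lambda)$, starting at $z_0$, along which
\[
\Psi(z(\lambda))=(\bQ_\lambda,0,0),\qquad\text{and $\Psi'(z(\lambda))$ and $\Id-\cK$ are invertible.}
\]
Invertibility is an open condition. By the inverse function theorem, such a curve exists near $\lambda=0$ and is locally unique. Let $\lambda^*\le1$ be the supremum of the parameters that it reaches.

The function $\lambda\mapsto\|L^\flat(\lambda)\|_\sA$ is continuous and starts at zero. By Proposition \ref{tame}, it takes no value in $(\frac12,1]$. So it stays at most $\frac12$, and \eqref{Tame} holds along the curve. Differentiating the equation in $\lambda$ gives $\Psi'(z)z'=(\bQ-\bQ_0,0,0)$. Therefore
\[
\|z'(\lambda)\|_\sZ\le K\big(1+\|z(\lambda)\|_\sZ\big),\qquad0\le\lambda<\lambda^* .
\]
By Gronwall's inequality, $z$ and $z'$ are bounded. Thus $z(\lambda)$ converges in $\sZ$ to some $z^*$ as $\lambda\uparrow\lambda^*$.

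By \eqref{apriori}, the limit satisfies $M_{22}\ge\delta I_m$. So it lies in the domain of $\Psi$, and $\Psi(z^*)=(\bQ_{\lambda^*},0,0)$. By \eqref{Tame} and \eqref{apriori}, the inverses of $\Psi'(z(\lambda))$ and $\Id-\cK$ are bounded along the curve. Both operators are therefore invertible at $z^*$. If $\lambda^*<1$, the inverse function theorem would continue the curve beyond $\lambda^*$. Hence $\lambda^*=1$, and $z^*$ gives an admissible solution for the weight $\bQ$.
\end{proof}

Theorems \ref{verify} and \ref{exist} prove parts (i) and (ii) of Theorem \ref{main}. The standard condition implies (H2), so Proposition \ref{positive} gives part (iii).

\section{Concluding Remarks}

When $\bA$ and $\bC$ are bounded, the proofs of \eqref{shell0} and \eqref{shell} apply to the whole kernels with $\eta=T$. Then $L\in\sB$, and the integral in \eqref{Theta} is a bounded functional of $\cX(\cdot,s)\in L^2(s,T;\R^n)$ for almost every $(s,\omega)$. For singular kernels this can fail, so $\sA$ cannot be replaced by $\sB$.

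\begin{example}\label{ex}
Let $n=2$, $m=d=1$, and $0<\alpha<\frac12$. For each $t$, let $\sigma_t$ be the first time $r$ at which $|\int_0^r(t-s)^{-\alpha}dW(s)|=1$, with $\sigma_t=t$ if there is none. Let $q$ be a progressive version of $t\mapsto\int_0^{\sigma_t}(t-s)^{-\alpha}dW(s)$. Take $A=B=C=0$, $S=0$, $R=1$, and
\[
D(t,s)=\begin{pmatrix}0\\(t-s)^{\alpha-1/2}\end{pmatrix},\qquad Q=\begin{pmatrix}0&q\\q&0\end{pmatrix}.
\]
Put $M=\bQ$ and $L=\cD(Q,0,0)\in\sA$. Then
\[
L_1=0,\qquad L_2(t,s)=\begin{pmatrix}(t-s)^{-1/2}\one_{\{s<\sigma_t\}}\\0\end{pmatrix}.
\]
In \eqref{R1} we have $p=Q$ and $L\Gamma=0$, and only the $(1,1)$ entries of $\Pi$ and $\Xi$ can be nonzero. Hence \eqref{R2} holds. Also $\cK=0$, because the first component of the state is not controlled. So $(M,L)$ is the admissible solution.

By a time change, $\mathbb P(s<\sigma_t)\ge c>0$ uniformly in $s<t$. Fix $s<T$. The random variables
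\[
\Big(\log\frac{T-s}{\e}\Big)^{-1}\int_{s+\e}^T|L_2(t,s)|^2dt
\]
lie in $[0,1]$ and have mean at least $c$. By Fatou's lemma, their upper limit along a sequence $\e\to0$ is positive with probability at least $c$. Thus, for every $s<T$, the gain $L_2(\cdot,s)$ fails to be square integrable with probability at least $c$. The feedback is nevertheless well defined along every state, by \eqref{LX}.
\end{example}

A terminal cost $\la Q_TX(T),X(T)\ra$, with $Q_T$ bounded, symmetric and $\cF_T$-measurable, is covered when $\bA(T,\cdot)$ and $\bC(T,\cdot)$ are bounded and $x(T)$ is prescribed. Extend the horizon to $T+1$. For $t>T$, let the kernels and the free term equal their values at $t=T$, and put $\bQ(t)=\operatorname{diag}(Q_T,I_m)$. Then $X(t)=X(T)$ for $t>T$, the optimal control vanishes there, and Theorem \ref{main} applies. In particular, the classical LQ problem with random coefficients is a special case.

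Three restrictions remain. The filtration is Brownian, the kernels are adapted to their inner time variable, and they satisfy power bounds. For deterministic coefficients, \cite{HW2} also admits square integrable kernels without such bounds. The power bounds are used to sum \eqref{shell} over the scales, and we do not know whether Theorem \ref{main} holds when the random kernels are only dominated by a square integrable function of $t-s$.

\end{document}
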